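# Excess and housekeeping entropy production at arbitrary system–environment coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The information-geometric decomposition of entropy production (EP) into excess and housekeeping parts is formulated for the instantaneous fluxes of classical Markovian systems. We construct it for finite open systems, classical or quantum, at any coupling strength and over any time interval. The information-geometric and Onsager decompositions then emerge as two limits of one projection. The first arises from classical environments and is minimal among all environments, while the second arises from weak coherent coupling. A solvable model realizes every value in between. We derive uncertainty relations that need no Markov assumption and a far-from-equilibrium speed limit that is sensitive to coherence. For Lindblad dynamics, we prove that the excess EP dominates the nonadiabatic EP, and we strengthen the quadratic uncertainty relation by a factor that can diverge far from equilibrium.

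---

Thermodynamic uncertainty relations (TURs) and thermodynamic speed limits (TSLs) quantify the entropy production (EP) needed to change a state quickly and precisely. In driven systems these bounds are often loose, because much of the EP sustains cycles that leave the state unchanged. This motivates splitting EP into an *excess* part, tied to the change of state, and a *housekeeping* part, tied to nonconservative driving [1].

The Hatano–Sasa (HS) splitting [2] is built on a steady state, and its quantum housekeeping term is nonnegative only under extra conditions [3]. Geometric splittings, which go back to Maes and Netočný [4], instead project the thermodynamic force onto the conservative forces. Kolchinsky, Dechant, Yoshimura, and Ito perform this projection with the relative entropy between fluxes [5,6]. We call this the information-geometric (IG) decomposition. The Onsager decomposition uses a quadratic norm [7] and has been extended to Lindblad dynamics [8].

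Both constructions require a Markovian generator. Ref. [6] lists non-Markovian and quantum versions of the IG decomposition as open problems. Moreover, the two constructions assign different values to the same master equation, and it has not been clear what physical fact distinguishes them.

Here we address these problems by projecting the joint state of the system and its environment. The resulting excess and housekeeping terms are nonnegative for every unitary interaction. They reduce to the IG decomposition for classical environments and to the Onsager decomposition for weak coherent coupling. The difference between the two therefore reflects a property of the environment that the master equation does not record. The construction also extends the TUR and TSL of Ref. [5] to quantum systems and yields stronger bounds for Lindblad dynamics.

The projection theorem we use is standard [9]. Aguilera, Ito, and Kolchinsky applied it to observables of classical trajectories [10], and our construction is an instance of theirs when all operators commute. Earlier Pythagorean decompositions of quantum EP separate correlations from the displacement of the environment [11,12]. They do not separate conservative from nonconservative forces. All our results are analytical, with proofs in the Supplemental Material (SM).

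***Setup.***—A system and an environment, both finite-dimensional, start in the full-rank state $P=\rho\otimes\gamma$ and evolve under an arbitrary unitary $U$. For instance, $\gamma$ may be a product of Gibbs states at different temperatures. The forward and reverse maps of the system are

$$
\Lambda\omega=\operatorname{tr}_E[U(\omega\otimes\gamma)U^\dagger],\qquad \tilde\Lambda\omega=\operatorname{tr}_E[U^\dagger(\omega\otimes\gamma)U].
$$

The final system state is $\rho'=\Lambda\rho$, and the reverse process started from $\rho'$ ends in the joint state $Q=U^\dagger(\rho'\otimes\gamma)U$. We omit identity factors. For a system observable $\phi$ we write $\phi^U=U^\dagger\phi U$ and $\nabla\phi=\phi^U-\phi$.

Let $S$ be the von Neumann entropy and $D(X\Vert Y)=\operatorname{tr}[X(\ln X-\ln Y)-X+Y]\ge0$ the relative entropy of positive operators. The EP is [11]

$$
\Sigma=S(\rho')-S(\rho)+\operatorname{tr}[(P-UPU^\dagger)\ln\gamma]=D(P\Vert Q).\tag{1}
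$$

In analogy with the family of fluxes in Ref. [5], we introduce the operators

$$
P(\theta)=\exp(\ln Q+\theta),\tag{2}
$$

where $\theta$ is Hermitian. The force $F=\ln P-\ln Q$ gives $P(F)=P$, while $P(0)=Q$.

We call the process *symmetric* if some unitary or antiunitary $\Theta=\Theta_S\otimes\Theta_E$ leaves $\gamma$ invariant and obeys $\Theta U\Theta^{-1}=U^\dagger$. System operators that commute with $\Theta_S$ are *even*. Time reversal under a time-symmetric protocol is one example. If $\Theta_S=1$, every operator is even and $\tilde\Lambda=\Lambda$. Symmetry is assumed only where stated.

***Housekeeping vs. excess EP.***—We call a force conservative if it is the difference between an initial and a final system observable. Such forces form the real vector space $\mathcal C=\{\phi-\psi^U\}$. We define

$$
\Sigma_{\rm hk}:=\min_{\theta\in\mathcal C}D(P\Vert P(\theta)),\qquad \Sigma_{\rm ex}:=\Sigma-\Sigma_{\rm hk}.\tag{3}
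$$

The minimizer $\theta^*$ exists and is unique (SM1). The excess EP solves the convex problem

$$
\Sigma_{\rm ex}=\min_{\chi\ge0}D(\chi\Vert Q)\quad\text{subject to}\quad \operatorname{tr}_E\chi=\rho,\quad \operatorname{tr}_E[U\chi U^\dagger]=\rho'.\tag{4}
$$

Its solution is $P^*=P(\theta^*)$, and the decomposition is the Pythagorean relation

$$
\underbrace{D(P\Vert Q)}_{\Sigma}=\underbrace{D(P\Vert P^*)}_{\Sigma_{\rm hk}}+\underbrace{D(P^*\Vert Q)}_{\Sigma_{\rm ex}}.\tag{5}
$$

Equation (4) has a direct meaning. For every admissible $\chi$,

$$
D(\chi\Vert Q)=S(\rho')-S(\rho)+\operatorname{tr}[(\chi-U\chi U^\dagger)\ln\gamma]+D(\chi\Vert P).
$$

The first three terms are the entropy balance of the process started from $\chi$. The last is the free energy, in entropy units, stored in preparing $\chi$. Thus $\Sigma_{\rm ex}$ is the cheapest way to obtain $\rho\to\rho'$ from the given interaction when we may prepare the environment and its correlations, but must pay for doing so.

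Each term vanishes under a simple condition:

$$
\begin{aligned}
\Sigma_{\rm ex}=0&\iff\tilde\Lambda\rho'=\rho,\\
\Sigma_{\rm hk}=0&\iff \text{some full-rank initial system state has zero EP.}
\end{aligned}\tag{6}
$$

In particular, $\Sigma_{\rm ex}$ vanishes in every even steady state of a symmetric process. For a single heat bath with energy-conserving coupling, $\Sigma_{\rm hk}$ vanishes for all $\rho$.

***Excess EP and the reduced dynamics.***—The excess EP also has the variational form

$$
\Sigma_{\rm ex}=\max_{\theta\in\mathcal C}\big[\operatorname{tr}P\theta-\operatorname{tr}e^{\ln Q+\theta}+1\big].\tag{7}
$$

It can be bounded without access to the environment. For every full-rank system state $\omega$ (SM2),

$$
\Sigma_{\rm ex}\ge D(\rho\Vert\tilde\Lambda\omega)-D(\rho'\Vert\omega).\tag{8}
$$

This is a finite-time quantum counterpart of the variational principle of Shiraishi and Saito [13] and of its nonconservative extension in Ref. [5]. Related reversal bounds on the total EP appear in Ref. [14].

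Now write $\rho=\sum_xp_x|x\rangle\langle x|$ and $\rho'=\sum_yp'_y|y\rangle\langle y|$. Let $T(y|x)$ and $\tilde T(x|y)$ be the transition probabilities of $\Lambda$ and $\tilde\Lambda$ between these eigenbases. Then

$$
\Sigma_{\rm ex}\ge\Sigma^{\rm cl}_{\rm ex}:=\min_c\sum_{x,y}c(x,y)\ln\frac{c(x,y)}{p'_y\tilde T(x|y)},\tag{9}
$$

where $c$ ranges over distributions with marginals $p$ and $p'$. The right side is a Schrödinger bridge problem [15]. Equality holds whenever the process is *classical*, meaning that $U$ permutes, up to phases, a product basis that diagonalizes $\rho$ and $\gamma$.

***Markovian limits.***—We now take a short interval $dt$ and consider the EP rates (EPRs) $\sigma=\lim\Sigma/dt$ and $\sigma_{\rm ex}=\lim\Sigma_{\rm ex}/dt$ (SM3). A unitary applied to the system after the interaction changes neither $Q$ nor $\mathcal C$. A system Hamiltonian $H$ acting between interactions therefore drops out, and velocities below refer to the dissipator $\mathcal D$.

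First, suppose the state stays diagonal in a fixed basis and obeys a master equation on a connected graph. Let its forward and reverse fluxes be $J_{yx}$ and $\tilde J_{yx}$, with equal supports. Then $\Sigma^{\rm cl}_{\rm ex}/dt$ tends to

$$
\sigma^{\rm IG}_{\rm ex}=\max_\phi\sum_{x\ne y}\big[J_{yx}(\phi_x-\phi_y)-\tilde J_{yx}(e^{\phi_x-\phi_y}-1)\big].\tag{10}
$$

This is the excess EPR of Ref. [5], including its version for odd variables. Every classical environment gives this value. By Eq. (9), no quantum environment with the same fluxes gives less.

Second, suppose the system collides at rate $\nu$ with fresh ancillas [16] in state $\gamma_B$, through any unitary $u$. Define the flux operators $\mathsf J=\nu\rho\otimes\gamma_B$ and $\tilde{\mathsf J}=u^\dagger\mathsf Ju$. Then $\mathcal D\rho=\operatorname{tr}_B(u\mathsf Ju^\dagger-\mathsf J)$, $\sigma=D(\mathsf J\Vert\tilde{\mathsf J})$, and

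$$
\sigma_{\rm ex}=\max_\phi\big[-\operatorname{tr}\mathsf J\nabla\phi-\operatorname{tr}e^{\ln\tilde{\mathsf J}-\nabla\phi}+\operatorname{tr}\tilde{\mathsf J}\big],\tag{11}
$$

where now $\nabla\phi=u^\dagger\phi u-\phi$. This is the noncommutative form of Eq. (10).

Third, consider a Lindblad dissipator $\mathcal D\rho=\sum_kr_k(L_k\rho L_k^\dagger-\frac12\{L_k^\dagger L_k,\rho\})$. Its jumps come in pairs $L_{-k}=L_k^\dagger$, with rates $r_k>0$ and entropy flows $\ln(r_k/r_{-k})$. Every such dissipator is generated by a weakly coupled ancilla (SM3.3), for which $\sigma_{\rm ex}$ equals

$$
\sigma^{\rm ons}_{\rm ex}=\max_\phi[-2v-K(\phi)],\qquad K(\phi)=\frac12\sum_{k,n,n'}\ell(r_kp_n,r_{-k}p_{n'})\,|\langle n'|[\phi,L_k]|n\rangle|^2.\tag{12}
$$

Here $v=\operatorname{tr}\phi\,\mathcal D\rho$, the states $|n\rangle$ diagonalize $\rho$, and $\ell(a,b)=(a-b)/\ln(a/b)$ is the logarithmic mean. Equation (12) is the Onsager excess EPR of Refs. [7,8], and the auxiliary space of Refs. [8,17] becomes the physical ancilla. The Onsager decomposition is thus an exact relative-entropy projection at any distance from equilibrium.

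Because of this identification, Eq. (8) applies to $\sigma^{\rm ons}_{\rm ex}$ and gives

$$
\sigma^{\rm ons}_{\rm ex}\ge-\operatorname{tr}[\mathcal D\rho\,(\ln\rho-\ln\pi)],\qquad \int_0^\tau\sigma^{\rm ons}_{\rm ex}\,dt\ge D\big(\rho(0)\Vert e^{2\tau\mathcal D}\rho(0)\big).\tag{13}
$$

The first bound holds for any full-rank $\pi$ with $\mathcal D\pi=0$. When $[H,\pi]=0$, its right side is the nonadiabatic (HS) EPR [18]. The classical inequality is known [5], but we know of no earlier quantum proof. The second bound holds when $H$ and $\mathcal D$ are time independent and $\mathcal D$ commutes with $[H,\cdot]$. It strengthens the relaxation bounds of Ref. [14] from total to excess EP and does not require detailed balance.

***TURs and TSLs.***—Let $\phi$ be any system observable and $b\ge\Vert\nabla\phi\Vert$. One may take $b$ to be the spectral range of $\phi$. Define $\delta=|\operatorname{tr}\phi(\rho-\tilde\Lambda\rho')|$ and

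$$
\tilde M=\operatorname{tr}Q(\nabla\phi)^2=\operatorname{tr}\phi^2(\rho'+\tilde\Lambda\rho')-\operatorname{tr}\phi\,\tilde\Lambda(\{\phi,\rho'\}).
$$

Both involve only the reduced dynamics. Equation (7) and Bennett's estimate of the exponential [19] give (SM4)

$$
\Sigma_{\rm ex}\ge\frac{\tilde M}{b^2}\,h\Big(\frac{b\delta}{\tilde M}\Big),\qquad h(s)=(1+s)\ln(1+s)-s.\tag{14}
$$

This TUR holds for every $U$. The quantity $\tilde M$ is the quasiprobability second moment that Yoshimura and Hamazaki used for Lindblad dynamics [20]. The bound in their TUR is the weak-coupling limit of the right side of Eq. (14).

For a symmetric process with even $\rho$ and $\phi$, and with $\Vert\nabla\phi\Vert\le1$, we also have

$$
\Sigma_{\rm ex}+D(\rho'\Vert\rho)\ge2m\operatorname{artanh}\frac ma,\tag{15}
$$

where $m=\operatorname{tr}\phi(\rho'-\rho)$ and $a=\operatorname{tr}P|\nabla\phi|\le1$. A swap of two diagonal qubits saturates this bound arbitrarily far from equilibrium, so the term $D(\rho'\Vert\rho)$ cannot be dropped. That term is $O(dt^2)$ in the Markovian limits, and for master equations Eq. (15) becomes the TUR of Ref. [5].

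Consider next collisions that are symmetric with $\Theta_S=1$, and a time-dependent observable with $\Vert\nabla\phi\Vert\le1$. Integration over time gives the TSL

$$
\tau\ge\frac{\mathcal L}{\langle\mathcal A\rangle}\coth\frac{\int_0^\tau\sigma_{\rm ex}\,dt}{2\mathcal L}.\tag{16}
$$

Here $\mathcal L=\int_0^\tau|v|\,dt$, $\mathcal A=\operatorname{tr}\mathsf J|\nabla\phi|\le\nu$, and brackets denote a time average.

The observable need not commute with $\rho$. One may therefore take $\mathcal L=\frac12\int\Vert\mathcal D\rho\Vert_1dt$, which counts changes of coherence. By contrast, the quantum optimal-transport TSL of Ref. [21] involves the total EP and measures only changes of the spectrum. If each collision touches one site of a many-body system, $\mathcal L$ may be measured in the quantum Wasserstein norm of Ref. [22]. This gives a quantum counterpart of the Wasserstein TSL of Ref. [6].

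Finally, for Lindblad dynamics define $A=\sum_kr_k\operatorname{tr}L_k^\dagger L_k\rho$ and $M=\sum_kr_k\operatorname{tr}[\phi,L_k]^\dagger[\phi,L_k]\rho$. Every observable obeys

$$
\sigma^{\rm ons}_{\rm ex}\ge\frac{2v^2}{M}\,\frac{\operatorname{artanh}z}{z},\qquad z=\frac{|v|}{\sqrt{AM}}<1.\tag{17}
$$

The TUR of Refs. [8,20] has the right side $2v^2/M$. Equation (17) is strictly stronger whenever $v\ne0$, and the gain diverges as $z\to1$. It is saturated by a two-level system with a diagonal state and one pair of raising and lowering jumps. A bound of this form is known for the total EP of classical jump processes [23]. Here it holds for the excess EP and for noncommuting observables.

***Example.***—Take any reversible master equation, with edges $e=(x_e,y_e)$ and rates $R_e^\pm$. Its fluxes are $J_e^+=p_{x_e}R_e^+$ and $J_e^-=p_{y_e}R_e^-$. Its currents are $j_e=J_e^+-J_e^-$ and its forces are $f_e=\ln(J_e^+/J_e^-)$.

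For $0<\kappa\le1$, let ancillas in the states $|e,\pm\rangle$ arrive at rates $R_e^\pm/\kappa$. A collision rotates $|x_e\rangle|e,+\rangle$ and $|y_e\rangle|e,-\rangle$ into each other by an angle $\vartheta$ with $\sin^2\vartheta=\kappa$. Every $\kappa$ gives the same master equation and the same EPR, $\sigma=\sum_ej_ef_e$. Nonetheless, with $g_e=\phi_{x_e}-\phi_{y_e}$, Eq. (11) gives (SM5)

$$
\sigma_{\rm ex}(\kappa)=\max_\phi\sum_e\Big\{j_eg_e-\frac{2\sqrt{J_e^+J_e^-}}{\kappa}\Big[\cosh\sqrt{\tfrac14f_e^2-\kappa g_e(f_e-g_e)}-\cosh\tfrac12f_e\Big]\Big\}.\tag{18}
$$

This function is continuous and nonincreasing in $\kappa$, with

$$
\sigma_{\rm ex}(1)=\sigma^{\rm IG}_{\rm ex},\qquad\sigma_{\rm ex}(0^+)=\sigma^{\rm ons}_{\rm ex}.\tag{19}
$$

Hence every value between the two known decompositions is realized by an environment. The inequality $\sigma^{\rm IG}_{\rm ex}\le\sigma^{\rm ons}_{\rm ex}$ of Ref. [5] compares the two ends of this family. The interval can be arbitrarily wide: near a steady state with $|f_e|=f$ on all edges, the ratio of its ends tends to $(f/2)\coth(f/2)$.

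Equation (18) also defines a family of Pythagorean decompositions for nonlinear chemical networks, with $g_e$ the decrease of $\phi$ in reaction $e$. Ref. [5] observed numerically that a third proposal, the Hessian decomposition [24], lies in the same interval. In SM6 we prove the lower inequality and give a counterexample to the upper one.

***Odd variables.***—Equations (3)–(9) and (14) make no assumption about parity. They therefore provide a TUR for systems with odd variables, where that of Ref. [5] does not apply in general. For a symmetric process, the reverse statistics are obtained by running the forward dynamics from $\Theta_S^{-1}\rho'\Theta_S$. If $\pi$ is a full-rank steady state, Eq. (8) with $\tilde\pi=\Theta_S\pi\Theta_S^{-1}$ gives $\Sigma_{\rm ex}\ge D(\rho\Vert\tilde\pi)-D(\rho'\Vert\tilde\pi)$, even when $\pi$ is not even.

Some limitations remain. As in Ref. [5], the excess EP need not vanish in a steady state that is not even. We have assumed finite dimensions and a full-rank product initial state. Finally, $\Sigma_{\rm ex}$ constrains only the endpoints of the interval, so it is generally not the time integral of an excess EPR.

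---

# Supplemental Material

We use three standard facts [25]:

- $D(X\Vert Y)\ge0$, with equality only if $X=Y$.
- $D$ does not increase under partial trace or dephasing.
- $\operatorname{tr}e^{X+Y}\le\operatorname{tr}e^Xe^Y$ for Hermitian $X,Y$ (Golden–Thompson).

## SM1. Information-geometric fundamentals

### SM1.1 Projection onto a subspace of forces

Let $X,Y$ be positive definite and let $\mathcal V$ be a real subspace of Hermitian operators. Put $Y(\theta)=e^{\ln Y+\theta}$ and

$$
\Phi(\theta):=D(X\Vert Y)-D(X\Vert Y(\theta))=\operatorname{tr}X\theta-\operatorname{tr}Y(\theta)+\operatorname{tr}Y.\tag{S1}
$$

For any positive definite $Y$ with eigenvalues $y_i$, Duhamel's formula gives

$$
\operatorname{tr}e^{\ln Y+\theta}=\operatorname{tr}Y+\operatorname{tr}Y\theta+\tfrac12\Vert\theta\Vert_Y^2+O(\Vert\theta\Vert^3),\qquad\Vert\theta\Vert_Y^2=\sum_{i,j}\ell(y_i,y_j)|\theta_{ij}|^2.\tag{S2}
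$$

Applied at each point $Y(\theta)$, this shows that $\Phi$ is strictly concave.

Let $w_i$ be the eigenvalues of $\ln Y+\theta$. In the corresponding eigenbasis, $\Phi=\text{const}+\sum_i(X_{ii}w_i-e^{w_i})$. Each $X_{ii}$ lies between the extreme eigenvalues of $X$, which are positive. Hence $\Phi\to-\infty$ as $\Vert\theta\Vert\to\infty$, and $\Phi$ has a unique maximizer $\theta^*$ on $\mathcal V$. With $X^*=Y(\theta^*)$, it is characterized by

$$
\operatorname{tr}(X^*-X)\theta=0\quad\text{for all }\theta\in\mathcal V.\tag{S3}
$$

Let $\chi\ge0$ be any operator with $\operatorname{tr}(\chi-X)\theta=0$ on $\mathcal V$. Expanding the definitions,

$$
D(\chi\Vert Y)-D(\chi\Vert X^*)-D(X^*\Vert Y)=\operatorname{tr}(\chi-X^*)\theta^*=0.\tag{S4}
$$

Thus $X^*$ is the unique minimizer of $D(\chi\Vert Y)$ among such $\chi$. Taking $\chi=X$ shows that the minimum equals $\Phi(\theta^*)$.

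### SM1.2 The decomposition, Eqs. (3)–(7)

Take $X=P$, $Y=Q$, and $\mathcal V=\mathcal C$. Orthogonality of $\chi-P$ to all $\phi$ and all $\psi^U$ is exactly the pair of constraints in Eq. (4). Equations (4), (5), and (7) therefore follow from Eqs. (S1) and (S4).

By Eq. (4), $\Sigma_{\rm ex}=0$ if and only if $Q$ is admissible. The second constraint always holds for $Q$, and the first reads $\tilde\Lambda\rho'=\rho$.

By Eq. (3), $\Sigma_{\rm hk}=0$ if and only if $F\in\mathcal C$. Since $\ln\rho-(\ln\rho')^U\in\mathcal C$, this is equivalent to

$$
\ln\gamma-U^\dagger(\ln\gamma)U\in\mathcal C,
$$

a condition independent of $\rho$. It holds if some full-rank state has zero EP, because the force of that state vanishes. Conversely, suppose the left side equals $\phi-\psi^U$. Exponentiating gives $U(e^{-\phi}\otimes\gamma)U^\dagger=e^{-\psi}\otimes\gamma$, so the state proportional to $e^{-\phi}$ has zero EP. This proves Eq. (6).

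For a symmetric process, conjugation by $\Theta$ gives $\tilde\Lambda\omega=\Theta_S\Lambda(\Theta_S^{-1}\omega\Theta_S)\Theta_S^{-1}$. Hence $\Lambda\pi=\pi$ implies $\tilde\Lambda\tilde\pi=\tilde\pi$, which yields the statements about steady states in the main text.

## SM2. Bounds from the reduced dynamics

### SM2.1 Variational bound, Eq. (8)

Let $Q_\omega=U^\dagger(\omega\otimes\gamma)U$. Then $\ln Q-\ln Q_\omega=(\ln\rho'-\ln\omega)^U$. The final marginal of $P^*$ is $\rho'$, so

$$
D(P^*\Vert Q_\omega)=\Sigma_{\rm ex}+D(\rho'\Vert\omega).\tag{S5}
$$

Tracing out the environment maps $P^*$ to $\rho$ and $Q_\omega$ to $\tilde\Lambda\omega$. The left side is therefore at least $D(\rho\Vert\tilde\Lambda\omega)$.

### SM2.2 Classical bound, Eq. (9)

In an eigenbasis $\{|i\rangle\}$ of $\gamma$,

$$
T(y|x)=\sum_{i,i'}\gamma_i|\langle y,i'|U|x,i\rangle|^2,\qquad\tilde T(x|y)=\sum_{i,i'}\gamma_{i'}|\langle y,i'|U|x,i\rangle|^2.
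$$

Thus $p_xT(y|x)$ and $q(x,y):=p'_y\tilde T(x|y)$ have the same support. The former has marginals $p$ and $p'$. Apply SM1.1 to these distributions, regarded as diagonal matrices on their support, with $\mathcal V=\{\phi_x-\psi_y\}$. The optimizer of Eq. (9) is $c^*=q\,e^{\phi_x-\psi_y}$ for some $\phi,\psi$, and

$$
\Sigma^{\rm cl}_{\rm ex}=\sum_xp_x\phi_x-\sum_yp'_y\psi_y.
$$

Shift $\phi$ and $\psi$ by a common constant so that $\omega_y=p'_ye^{-\psi_y}$ is normalized. The first marginal of $c^*$ gives $p_x=e^{\phi_x}(\tilde T\omega)_x$. Regarding $\omega$ as a diagonal state, we obtain

$$
\Sigma^{\rm cl}_{\rm ex}=D(p\Vert\tilde T\omega)-D(p'\Vert\omega)\le D(\rho\Vert\tilde\Lambda\omega)-D(\rho'\Vert\omega)\le\Sigma_{\rm ex}.
$$

The first inequality is dephasing in the basis $\{|x\rangle\}$, and the second is Eq. (8).

If the process is classical, set $\chi=P(\phi-\psi^U)$. Both $\chi$ and $U\chi U^\dagger$ are diagonal. The total weight of $\chi$ on basis states with initial label $x$ and final label $y$ is $c^*(x,y)$. Hence $\chi$ is admissible in Eq. (4) and $D(\chi\Vert Q)=\Sigma^{\rm cl}_{\rm ex}$, which proves equality.

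## SM3. Markovian limits

### SM3.1 Master equations, Eq. (10)

The assumption is that, for $x\ne y$,

$$
p_xT(y|x)=J_{yx}\,dt+o(dt),\qquad q(x,y)=\tilde J_{yx}\,dt+o(dt).
$$

Choosing $\theta=\phi_x-\phi_y$ in Eq. (S1) for the classical problem gives $\liminf\Sigma^{\rm cl}_{\rm ex}/dt\ge\sigma^{\rm IG}_{\rm ex}$.

For the converse, apply SM1.1 to $J$ and $\tilde J$ with $\mathcal V=\{\phi_x-\phi_y\}$. It gives fluxes $J^*$, positive on the same edges, with the same divergence as $J$ and with $D(J^*\Vert\tilde J)=\sigma^{\rm IG}_{\rm ex}$. The fluxes $J^*dt$ produce the change $p'-p$ up to an $o(dt)$ error whose entries sum to zero. Since the graph is connected, an $o(dt)$ correction on its edges removes this error.

Use the corrected fluxes as the off-diagonal entries of $c$, and fix the diagonal by the marginal $p$. This $c$ is admissible for small $dt$. In $D(c\Vert q)=\sum[c\ln(c/q)-c+q]$, the edges contribute $\sigma^{\rm IG}_{\rm ex}dt+o(dt)$. The other off-diagonal pairs contribute $o(dt)$. The diagonal contributes $O(dt^2)$, because both $c(x,x)$ and $q(x,x)$ equal $p_x+O(dt)$.

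### SM3.2 Collisions, Eq. (11)

The environment is the direct sum of a no-collision state and the ancilla space, with $\gamma=(1-\nu dt)\oplus\nu dt\,\gamma_B$ and $U=1\oplus u$. Then $\rho'=\rho+dt\,\mathcal D\rho$ and

$$
P=(1-\nu dt)\rho\oplus dt\,\mathsf J,\qquad Q=(1-\nu dt)\rho'\oplus dt\,[\tilde{\mathsf J}+O(dt)].
$$

The relative entropy of two operators of the form $\rho+O(dt)$ is $O(dt^2)$. Hence $\sigma=D(\mathsf J\Vert\tilde{\mathsf J})$.

Apply SM1.1 to $\mathsf J$ and $\tilde{\mathsf J}$ with $\mathcal V=\{\nabla\phi\}$. Let $\mathsf J^*=e^{\ln\tilde{\mathsf J}-\nabla\phi^*}$ be the projection, so that the right side of Eq. (11) equals $D(\mathsf J^*\Vert\tilde{\mathsf J})$. Inserting $\theta=0\oplus(-\nabla\phi^*)\in\mathcal C$ into Eq. (7) gives

$$
\Sigma_{\rm ex}\ge D(\mathsf J^*\Vert\tilde{\mathsf J})\,dt+O(dt^2).
$$

Equation (S3) says that $\operatorname{tr}_B(u\mathsf J^*u^\dagger-\mathsf J^*)=\mathcal D\rho$. Therefore $\chi=(\rho-dt\operatorname{tr}_B\mathsf J^*)\oplus dt\,\mathsf J^*$ is admissible in Eq. (4) for small $dt$. It gives the matching upper bound.

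### SM3.3 Weak coupling, Eq. (12)

We may assume $k\ne-k$, after splitting any self-paired jump into two copies of half the rate. Let $\Gamma=\sum_kr_k$ and $\epsilon=\sqrt{\Gamma dt}$, and take

$$
\gamma=\sum_k\frac{r_k}{\Gamma}|k\rangle\langle k|,\qquad V=\sum_kL_k\otimes|{-k}\rangle\langle k|,\qquad U=e^{-i\epsilon V}.
$$

A diagonal ancilla operator with opposite signs $\pm1$ on $|k\rangle$ and $|{-k}\rangle$ anticommutes with $V$. The process is thus symmetric with $\Theta_S=1$, and odd orders in $\epsilon$ drop out of $\Lambda$. Expanding to second order,

$$
\Lambda=\tilde\Lambda=1+dt\,\mathcal D+O(dt^2).
$$

The ancilla jumps from $k$ to $-k$ with probability $dt\,r_k\operatorname{tr}L_k^\dagger L_k\rho+O(dt^2)$. Equation (1) therefore gives the usual Lindblad EPR.

Every element of $\mathcal C$ can be written as $\theta=\epsilon\eta-\nabla\phi$, with system observables $\eta$ and $\phi$. Observables that commute with all $L_k$ have $\nabla\phi=0$ exactly, so we restrict $\phi$ to their orthogonal complement. There $K$ is positive definite.

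Uniformly for bounded $(\eta,\phi)$, we have $Q=P+O(\epsilon)$ and

$$
\theta=\epsilon(\eta-i[V,\phi])+O(\epsilon^2),
$$

$$
\operatorname{tr}(P-Q)\theta=\operatorname{tr}(\rho-\tilde\Lambda\rho')(\phi+\epsilon\eta)=-2v\,dt+O(\epsilon^3).
$$

The operator $\eta$ is diagonal in the ancilla index, whereas $[V,\phi]$ is off-diagonal. They are therefore orthogonal for $\Vert\cdot\Vert_P$. The eigenvalues of $P$ are $p_nr_k/\Gamma$, so $\Vert i[V,\phi]\Vert_P^2=2K(\phi)/\Gamma$. By Eq. (S2), the objective in Eq. (7) divided by $dt$ converges, uniformly on bounded sets, to

$$
-2v-K(\phi)-\tfrac\Gamma2\Vert\eta\Vert_P^2.
$$

This limit is a strictly concave quadratic. Take a ball centered at its maximizer. For small $dt$, the objective is larger at the center than anywhere on the boundary, so by concavity its maximum lies inside. The maxima therefore converge, which proves Eq. (12).

In Ref. [8], $K(\phi)$ is the squared norm of the gradient of $\phi$, and $v$ is the inner product of that gradient with the force. Equation (12) is thus the squared norm of the projection of the force onto gradients, which is the excess EPR defined there.

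### SM3.4 Consequences for Lindblad dynamics, Eq. (13)

Apply Eq. (8) to the process of SM3.3, divide by $dt$, and take the limit:

$$
\sigma^{\rm ons}_{\rm ex}\ge\partial_s\big[D(\rho\Vert e^{s\mathcal D}\omega)-D(e^{s\mathcal D}\rho\Vert\omega)\big]_{s=0}.\tag{S6}
$$

Setting $\omega=\pi$ gives the first bound.

For the second, let $\rho_t=e^{t\mathcal D}\rho(0)$, so that $\rho(t)=e^{-iHt}\rho_te^{iHt}$. These states have full rank, since $\rho_t\ge N_t\rho(0)N_t$ with $N_t=\exp(-\frac t2\sum_kr_kL_k^\dagger L_k)$. Choose $\omega=e^{-iHt}\rho_{2\tau-t}e^{iHt}$. Since $\mathcal D$ commutes with $[H,\cdot]$ and $D$ is unitarily invariant, the right side of Eq. (S6) equals $-\frac{d}{dt}D(\rho_t\Vert\rho_{2\tau-t})$. Integrating over $[0,\tau]$ gives $D(\rho_0\Vert\rho_{2\tau})$.

## SM4. Thermodynamic uncertainty relations

### SM4.1 General processes, Eq. (14)

Insert $\theta=\lambda\nabla\phi$ into Eq. (7) and apply the Golden–Thompson inequality:

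$$
\Sigma_{\rm ex}\ge\lambda\operatorname{tr}(P-Q)\nabla\phi-\operatorname{tr}Q\big(e^{\lambda\nabla\phi}-1-\lambda\nabla\phi\big).
$$

Choose the sign of $\lambda$ so that the first term is $|\lambda|\delta$. For $|x|\le b$, comparison of power series gives

$$
e^{\lambda x}-1-\lambda x\le\frac{x^2}{b^2}\big(e^{|\lambda|b}-1-|\lambda|b\big).
$$

Apply this to the eigenvalues of $\nabla\phi$ and set $|\lambda|b=\ln(1+b\delta/\tilde M)$. The result is Eq. (14).

At weak coupling, $b=\Vert\nabla\phi\Vert=O(\sqrt{dt})$, $\delta\simeq2|v|dt$, and $\tilde M\simeq M\,dt$. Since $h(s)\simeq s^2/2$, the bound divided by $dt$ tends to $2v^2/M$.

### SM4.2 Symmetric processes, Eqs. (15) and (16)

Use Eq. (S5) with $\omega=\rho$, for which $Q_\rho=U^\dagger PU$. By Eq. (S1), $D(P^*\Vert Q_\rho)\ge\operatorname{tr}P^*\theta-\operatorname{tr}e^{\ln Q_\rho+\theta}+1$ for every $\theta$. Take $\theta=\lambda\nabla\phi$ and note that $\operatorname{tr}P^*\nabla\phi=m$. Golden–Thompson then gives

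$$
\Sigma_{\rm ex}+D(\rho'\Vert\rho)\ge\lambda m+1-\operatorname{tr}Pe^{\lambda(\phi-U\phi U^\dagger)}=\lambda m+1-\operatorname{tr}Pe^{-\lambda\nabla\phi}.
$$

The equality follows by conjugating with $\Theta$, which fixes $P$ and $\phi$ and exchanges $U$ with $U^\dagger$.

We finish with the scalar estimate used in Ref. [5]. For $|x|\le1$, with positive and negative parts $x_\pm$, convexity gives

$$
e^{-\lambda x}-1\le x_+(e^{-\lambda}-1)+x_-(e^\lambda-1).
$$

Let $a_\pm=\operatorname{tr}P(\nabla\phi)_\pm=(a\pm m)/2$. Both are positive unless $\nabla\phi=0$, because $\nabla\phi$ is traceless and $P>0$. The bound becomes $\lambda m+a-a_+e^{-\lambda}-a_-e^\lambda$, and $\lambda=\ln(a_+/a_-)$ yields Eq. (15).

To check saturation, let $U$ swap two diagonal qubits with excited populations $p$ and $q$, and let $\phi$ project onto the excited state. Then $\Sigma_{\rm ex}=\Sigma=D(\rho\Vert\gamma)$, $m=q-p$, and $a=p(1-q)+q(1-p)$. Both sides of Eq. (15) equal $(q-p)\ln\frac{q(1-p)}{p(1-q)}$.

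For collisions, $m=v\,dt$ and $a=\mathcal A\,dt$, so $\sigma_{\rm ex}\ge2|v|\operatorname{artanh}(|v|/\mathcal A)$. The right side is jointly convex and homogeneous of degree one in $(|v|,\mathcal A)$. Jensen's inequality gives

$$
\int_0^\tau\sigma_{\rm ex}\,dt\ge2\mathcal L\operatorname{artanh}\frac{\mathcal L}{\tau\langle\mathcal A\rangle},
$$

which rearranges to Eq. (16).

If $\phi$ projects onto the positive part of $\mathcal D\rho$, then $v=\frac12\Vert\mathcal D\rho\Vert_1$. Also $\Vert\nabla\phi\Vert\le1$, since $\nabla\phi$ is a difference of two projectors.

For a many-body system, Ref. [22] shows that traceless Hermitian $X$ obey $\Vert X\Vert_{W_1}=\max\operatorname{tr}\phi X$. The maximum is over observables $\phi$ such that, for every site $i$, some Hermitian $\phi^{(i)}$ acting trivially on $i$ has $\Vert\phi-\phi^{(i)}\Vert\le\frac12$. Suppose $u=\bigoplus_iu_i$ over an ancilla label, where $u_i$ acts only on site $i$ and the ancilla. In block $i$ we have $\nabla\phi=\nabla(\phi-\phi^{(i)})$, which has norm at most $1$. We may therefore take $\mathcal L=\int\Vert\mathcal D\rho\Vert_{W_1}dt$.

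### SM4.3 Lindblad dynamics, Eq. (17)

Assume $v\ne0$, since otherwise there is nothing to prove. For $\alpha=(k,n',n)$, define

$$
J_\alpha=r_kp_n,\quad\tilde J_\alpha=r_{-k}p_{n'},\quad L_\alpha=\langle n'|L_k|n\rangle,\quad C_\alpha=\langle n'|[\phi,L_k]|n\rangle.
$$

The involution $(k,n',n)\mapsto(-k,n,n')$ exchanges $J_\alpha$ and $\tilde J_\alpha$. It sends $L_\alpha\to L_\alpha^*$ and $C_\alpha\to-C_\alpha^*$.

Put $w_\alpha=(J_\alpha+\tilde J_\alpha)/2$ and $x_\alpha=(J_\alpha-\tilde J_\alpha)/(J_\alpha+\tilde J_\alpha)\in(-1,1)$. We have $v=\sum_\alpha J_\alpha\operatorname{Re}L_\alpha^*C_\alpha$. Averaging this sum, and those for $A$ and $M$, over the involution gives

$$
v=\sum_\alpha w_\alpha x_\alpha\operatorname{Re}L_\alpha^*C_\alpha,\qquad A=\sum_\alpha w_\alpha|L_\alpha|^2,\qquad M=\sum_\alpha w_\alpha|C_\alpha|^2.
$$

By the Cauchy–Schwarz inequality,

$$
z^2\le\bar y:=\frac1M\sum_\alpha w_\alpha|C_\alpha|^2x_\alpha^2<1.
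$$

Next, $\ell(J_\alpha,\tilde J_\alpha)=w_\alpha G(x_\alpha^2)$, where

$$
G(y)=\frac{\sqrt y}{\operatorname{artanh}\sqrt y}=\Big(\int_0^1\frac{dt}{1-t^2y}\Big)^{-1}=\min_{\int_0^1\mu\,dt=1}\int_0^1\mu(t)^2(1-t^2y)\,dt.
$$

The last equality is again Cauchy–Schwarz. As a minimum of decreasing affine functions, $G$ is concave and decreasing on $[0,1)$. Jensen's inequality gives

$$
K(\phi)=\tfrac12\sum_\alpha w_\alpha|C_\alpha|^2G(x_\alpha^2)\le\tfrac12MG(\bar y)\le\tfrac12MG(z^2).
$$

Restricting Eq. (12) to multiples of $\phi$ gives $\sigma^{\rm ons}_{\rm ex}\ge v^2/K(\phi)$, and Eq. (17) follows.

For the two-level system, let $\phi$ be the excited-state projector. Then $M=A$ and $\sigma=2v\operatorname{artanh}(v/A)$, so equality holds.

## SM5. Partial collisions, Eqs. (18) and (19)

Let $s_1,s_3$ be Pauli matrices on the block spanned by $|x_e\rangle|e,+\rangle$ and $|y_e\rangle|e,-\rangle$. On this block,

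$$
u=e^{-i\vartheta s_1},\qquad\mathsf J=\frac1\kappa\operatorname{diag}(J_e^+,J_e^-).
$$

Outside the blocks, $u=1$. A collision transfers population within a block with probability $\kappa$. This gives the currents $j_e$ and $D(\mathsf J\Vert\tilde{\mathsf J})=\sum_ej_ef_e$. The two states of a block have different ancilla labels, so the system state stays diagonal.

For diagonal $\phi$, the operator $e^{\ln\tilde{\mathsf J}-\nabla\phi}$ has the same block structure. Its initial and final marginals are therefore diagonal. The maximizer among diagonal $\phi$ then satisfies Eq. (S3) for all $\phi$, so it is a global maximizer.

Put $s_3'=u^\dagger s_3u$, for which $\{s_3,s_3'\}=2(1-2\kappa)$. On block $e$,

$$
\ln\tilde{\mathsf J}-\nabla\phi=\ln\frac{\sqrt{J_e^+J_e^-}}{\kappa}+\frac{f_e-g_e}{2}s_3'+\frac{g_e}{2}s_3.
$$

The traceless part squares to $\frac14f_e^2-\kappa g_e(f_e-g_e)$, which is therefore nonnegative. Also $-\operatorname{tr}\mathsf J\nabla\phi=\sum_ej_eg_e$. Taking the trace of the exponential gives Eq. (18).

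For a chemical network, apply SM1.1 to the direct sum of these blocks, with $\mathcal V=\{\bigoplus_e\frac12g_e(s_3-s_3')\}$ and $g$ a stoichiometric gradient. The computation is identical.

Let $\Phi_\kappa$ be the objective in Eq. (18). The function $\xi(y)=\cosh\sqrt y$ is convex for $y\ge0$, since its power series has positive coefficients. Its difference quotient $[\xi(y_0-\kappa d)-\xi(y_0)]/\kappa$ is thus nondecreasing in $\kappa$, so $\Phi_\kappa$ is nonincreasing. At the two ends,

$$
\Phi_1=\sum_e\big[j_eg_e-J_e^+(e^{-g_e}-1)-J_e^-(e^{g_e}-1)\big],
$$

$$
\Phi_0=\sum_e\big[2j_eg_e-\ell(J_e^+,J_e^-)g_e^2\big].
$$

These are the IG and Onsager objectives. Since $\Phi_\kappa(0)=0$ and $\Phi_\kappa\le\Phi_0$, all maximizing $g$ lie in the compact set $\{\Phi_0\ge0\}$. Joint continuity of $\Phi_\kappa$ in $(\kappa,g)$ then implies continuity of $\sigma_{\rm ex}(\kappa)$ on $[0,1]$. This proves Eq. (19).

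Near a steady state the maximizers tend to zero, so the objectives may be expanded to second order. The coefficient of $-g_e^2$ is $(J_e^++J_e^-)/2$ in $\Phi_1$ and $\ell(J_e^+,J_e^-)$ in $\Phi_0$. Their ratio is $(f_e/2)\coth(f_e/2)$, which gives the limit quoted in the main text.

## SM6. Comparison with the Hessian decomposition

Let $\Omega_e=2\sqrt{J_e^+J_e^-}$ and $\mathcal F_e=f_e/2$, so that $j_e=\Omega_e\sinh\mathcal F_e$. Define $\Psi^*(\mathcal F)=\sum_e\Omega_e(\cosh\mathcal F_e-1)$, and let $\Psi$ be its Legendre transform.

We normalize and label the two parts of the Hessian decomposition [5,24] so that they sum to $\sigma=2[\Psi(j)+\Psi^*(\mathcal F)]$ and the excess vanishes in steady state. Then

$$
\sigma^{\rm hess}_{\rm ex}=2\min_{j'}\Psi(j')+2\Big[\Psi^*(\mathcal F)-\min_g\Psi^*(\mathcal F-g)\Big],
$$

where $j'$ has the same divergence as $j$, and $g$ ranges over gradients.

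Fix a gradient $g$. For every admissible $j'$,

$$
\Psi(j')\ge\tfrac12\sum_ej_eg_e-\Psi^*(g/2).
$$

Use the trial point $g/2$ in the second minimum as well. Note that $\Phi_1=\sum_e[j_eg_e+\Omega_e\cosh\mathcal F_e-\Omega_e\cosh(\mathcal F_e-g_e)]$. The identity $\cosh\mathcal F+\cosh(\mathcal F-g)=2\cosh(g/2)\cosh(\mathcal F-g/2)$ then gives

$$
\sigma^{\rm hess}_{\rm ex}-\Phi_1\ge2\sum_e\Omega_e\big[\cosh(g_e/2)-1\big]\big[\cosh(\mathcal F_e-g_e/2)-1\big]\ge0.
$$

Maximizing over $g$ proves $\sigma^{\rm IG}_{\rm ex}\le\sigma^{\rm hess}_{\rm ex}$.

The inequality $\sigma^{\rm hess}_{\rm ex}\le\sigma^{\rm ons}_{\rm ex}$ fails in general. Take two states joined by two parallel edges, with $\Omega_1=\Omega_2=1$ and $\mathcal F_{1,2}=\epsilon\pm3$. The net current $v=2\cosh3\,\sinh\epsilon$ vanishes as $\epsilon\to0$. The bracket in $\sigma^{\rm hess}_{\rm ex}$ is nonnegative, and the first minimum is attained at $j'_1=j'_2=v/2$. Hence

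$$
\sigma^{\rm hess}_{\rm ex}\ge\frac{v^2}{2}[1+o(1)],\qquad\sigma^{\rm ons}_{\rm ex}=\frac{v^2}{\sum_e\ell(J_e^+,J_e^-)}=\frac{3v^2}{\sinh3}[1+o(1)].
$$

Since $\sinh3>6$, we have $\sigma^{\rm hess}_{\rm ex}>\sigma^{\rm ons}_{\rm ex}$ for all sufficiently small $\epsilon\ne0$.
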